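\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cont}{\mathfrak c}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rs}{{\restriction}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}

\title[Dense subgroups with metrizable compact subsets]{Every compact group has a dense pseudocompact subgroup whose compact subsets are metrizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
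We prove in ZFC that every compact group has a $G_\delta$-dense subgroup all of whose countably compact subspaces are metrizable. Hence a compact group is metrizable as soon as each of its $G_\delta$-dense subgroups contains a compact set of full weight. Dikranjan and Shakhmatov obtained this conclusion for groups that are abelian or connected, assuming the same property for all continuous homomorphic images of these subgroups. Removing both restrictions answers three of their questions. We also show that a compact abelian group is determined by all its dense $\kappa$-bounded subgroups if and only if its weight is at most $\kappa^+$. It follows that their metrization criterion in terms of dense countably compact subgroups, proved under CH, is independent of ZFC. Our main tool is a theorem on countable families of continuous maps defined on finite powers of a Cantor cube.
\end{abstract}

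\maketitle

{\em Every space and every topological group in this paper is Hausdorff.} The weight of a space $X$ is denoted by $w(X)$. A subset of $X$ is {\em $G_\delta$-dense} if it meets each non-empty $G_\delta$-set. We call $X$ {\em $\kappa$-bounded} if its subsets of size at most $\kappa$ have compact closures. Having a countable network is preserved by subspaces, continuous images, countable unions and countable products. A countably compact space with a countable network is compact and metrizable. For these facts see \cite{E}.

We write $\T=\mathbb R/\Z$, $\Z(p)=\Z/p\Z$, $2=\{0,1\}$ and $\cont=2^\omega$. CH is the Continuum Hypothesis. The inequality $\mathfrak p>\omega_1$ says that for every family of at most $\omega_1$ subsets of $\omega$ whose finite intersections are infinite, some infinite set is almost contained in all members of the family. It follows from Martin's Axiom and the negation of CH. Our reference for set theory is \cite{K}, and for elementary submodels it is \cite{Dow}.

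\section{Introduction}

A dense subgroup $D$ of a compact abelian group $G$ {\em determines} $G$ if restriction of characters is a topological isomorphism $\widehat G\to\widehat D$ for the compact-open topologies \cite{CRT}. This amounts to saying that $\widehat D$ is discrete. Au\ss enhofer \cite{Au} and Chasco \cite{Ch} showed that a metrizable $G$ is determined by each of its dense subgroups. The converse was proved under CH by Comfort, Raczkowski and Trigos-Arrieta \cite{CRT}, and in ZFC by Hern\'andez, Macario and Trigos-Arrieta \cite{HMT}.

Dikranjan and Shakhmatov \cite{DS} traced this converse to a property that makes sense without commutativity. (Results of \cite{DS} are numbered here as in its arXiv version.)

\begin{definition}[\cite{DS}]
A space $X$ is {\em $w$-compact} if $w(C)=w(X)$ for some compact $C\subseteq X$. A topological group is {\em projectively $w$-compact} if all its continuous homomorphic images are $w$-compact.
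\end{definition}

\begin{fact}[{\cite[Corollary 2.4]{DS}}]\label{necessary}
A subgroup that determines a compact abelian group is projectively $w$-compact.
\end{fact}

By the Comfort--Ross theorem \cite{CR}, the $G_\delta$-dense subgroups of a compact group are exactly its dense pseudocompact subgroups. The main result of \cite{DS} is item (a) of the next theorem.

\begin{theorem}[{\cite[Theorems 4.5 and 4.7]{DS}}]\label{DS:theorem}
Let $G$ be a compact group.
\begin{itemize}
\item[(a)] Suppose that $G$ is abelian or connected. Then $G$ is metrizable whenever its $G_\delta$-dense subgroups are all projectively $w$-compact.
\item[(b)] Suppose that CH holds and $G$ is abelian. Then $G$ is metrizable whenever its dense countably compact subgroups are all projectively $w$-compact.
\end{itemize}
\end{theorem}

The proof of (a) uses structure theory to map a non-metrizable $G$ onto a power $L^{\omega_1}$. It then pulls back a $G_\delta$-dense subgroup of $L^{\omega_1}$ whose compact subsets are countable. The first step needs $G$ to be abelian or connected. The second step accounts for the word ``projectively'': the pullback contains the kernel, so it is itself $w$-compact as soon as $w(G)>\omega_1$. The following problems were left open.

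\begin{question}[{\cite[Questions 10.5, 10.3 and 10.8]{DS}}]\label{Q1}
Is Theorem \ref{DS:theorem}(a) true for an arbitrary compact group? For which compact groups are all dense subgroups $w$-compact? For which ones are all $G_\delta$-dense subgroups $w$-compact?
\end{question}

\begin{question}[{\cite[Questions 10.6 and 10.7]{DS}}]\label{Q2}
Can CH be dropped from Theorem \ref{DS:theorem}(b)? Is a compact abelian group metrizable if it is determined by all its dense countably compact subgroups, or by all its dense $\omega$-bounded subgroups?
\end{question}

The last two parts of Question \ref{Q1} were open for abelian groups as well. We answer both questions in full.

\begin{remark}\label{earlier}
The closest earlier results known to us are the following.
\begin{itemize}
\item[(i)] For suitable compact metrizable groups $L$ and $\omega_1\le\sigma\le\cont$, the power $L^\sigma$ has a $G_\delta$-dense subgroup with only countable compact subsets \cite[Theorem 5.2]{DS}.
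\item[(ii)] Galindo and Macario \cite[Section 3]{GM} found $G_\delta$-dense subgroups with only finite compact subsets in $\T^\sigma$ and $\Z(p)^\sigma$. They assume $m(\sigma)^\omega\le\sigma$, where $m(\sigma)$ is the least size of a $G_\delta$-dense subset of $2^\sigma$.
\item[(iii)] Bruguera and Tkachenko \cite[Theorem 4.7]{BT} found a proper dense reflexive pseudocompact subgroup in each compact abelian group of weight at least $\cont$.
\item[(iv)] Ferrer, Hern\'andez and Uspenskij \cite[Theorem 5.2]{FHU} proved that each non-metrizable compact group has a dense subgroup with non-discrete unitary dual.
\end{itemize}
\end{remark}

The paper is arranged as follows. Section \ref{sec:results} states our results on groups. The main one, Theorem \ref{main}, places no restriction on the algebraic structure or the weight of the group, and none on cardinal arithmetic. In Section \ref{sec:cubes} we derive it from a theorem about Cantor cubes. That theorem is proved in Section \ref{sec:proof}, using two combinatorial lemmas from Section \ref{sec:lemmas}. The remaining proofs are in Section \ref{sec:rest}. Section \ref{sec:examples} shows that Theorem \ref{main} is sharp, and Section \ref{sec:final} contains open questions.

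\section{Metrizability of compact groups and compact subsets of their dense subgroups}\label{sec:results}

\begin{theorem}\label{main}
Every compact group has a $G_\delta$-dense subgroup $D$ such that all countably compact subspaces of $D$ are metrizable. In particular, all compact subsets of $D$ are metrizable.
\end{theorem}

The {\em unitary dual} of a topological group is the set of equivalence classes of its irreducible unitary representations, with the Fell topology; see \cite{FHU}. For an abelian group it is the usual dual group.

\begin{corollary}\label{criterion}
The following are equivalent for every compact group $G$:
\begin{itemize}
\item[(i)] $G$ is metrizable;
\item[(ii)] all dense subgroups of $G$ are projectively $w$-compact;
\item[(iii)] all $G_\delta$-dense subgroups of $G$ are $w$-compact;
\item[(iv)] all $G_\delta$-dense subgroups of $G$ have discrete unitary duals.
\end{itemize}
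\end{corollary}

The implication (iii)$\to$(i) is Theorem \ref{DS:theorem}(a) with both ``abelian or connected'' and ``projectively'' deleted. Each of the three conditions in Question \ref{Q1} lies between (ii) and (iii), so each characterizes metrizability. The implication (iv)$\to$(i) extends to all compact groups the theorem that a compact abelian group determined by its $G_\delta$-dense subgroups is metrizable \cite[Corollary 4.6]{DS}. It also makes the subgroup in Remark \ref{earlier}(iv) pseudocompact.

Our second theorem describes what happens when pseudocompactness is strengthened to $\kappa$-boundedness.

\begin{theorem}\label{bounded}
Let $\kappa$ be an infinite cardinal. The following are equivalent for every compact abelian group $G$:
\begin{itemize}
\item[(i)] $w(G)\le\kappa^+$;
\item[(ii)] all dense $\kappa$-bounded subgroups of $G$ determine $G$;
\item[(iii)] all dense $\kappa$-bounded subgroups of $G$ are projectively $w$-compact.
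\end{itemize}
\end{theorem}

With $\kappa=\omega$ this gives a negative answer to the last part of Question \ref{Q2}, as conjectured in \cite{DS}. The other two parts are settled by the next corollary.

\begin{corollary}\label{independence}
Let $G$ be a compact abelian group.
\begin{itemize}
\item[(i)] If all dense countably compact subgroups of $G$ are projectively $w$-compact, then $w(G)\le\omega_1$.
\item[(ii)] If $\mathfrak p>\omega_1$ and $w(G)\le\omega_1$, then all dense countably compact subgroups of $G$ determine $G$.
\end{itemize}
\end{corollary}

Thus the assertion of Theorem \ref{DS:theorem}(b) is independent of ZFC, and so is its version for determining subgroups. The bound $\omega_1$ in (i) is the best one provable in ZFC.

Theorem \ref{main} is proved in Section \ref{sec:cubes}. The proofs of the other three statements are given in Section \ref{sec:rest}.

\section{$G_\delta$-dense subsets of Cantor cubes with small compact sets in their images}\label{sec:cubes}

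\begin{theorem}\label{cube}
Let $\kappa$ be an infinite cardinal, $Y$ a space, and $\F$ a countable family of continuous maps $f:(2^\kappa)^{k_f}\to Y$, where each $k_f$ is a positive integer. Then there is a $G_\delta$-dense set $X\subseteq2^\kappa$ such that every countably compact subspace of
\[
\F(X)=\bigcup_{f\in\F}f(X^{k_f})
\]
is metrizable.
\end{theorem}

To apply this theorem we need just one fact about compact groups, due to Ivanovski\u\i\ and Kuz'minov; see \cite[Section 4.1]{AT}.

\begin{fact}\label{dyadic}
Every compact group is a continuous image of $2^\kappa$ for some infinite cardinal $\kappa$.
\end{fact}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $\pi:2^\kappa\to G$ be a continuous surjection onto the given compact group. Let $\F$ consist of the maps
\[
(x_1,\dots,x_k)\mapsto\pi(x_1)^{\varepsilon_1}\cdots\pi(x_k)^{\varepsilon_k}\qquad(k\ge1,\ \varepsilon_j=\pm1),
\]
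and let $X$ be given by Theorem \ref{cube}. Then $D=\F(X)$ is the subgroup generated by $\pi(X)$. The preimage under $\pi$ of a non-empty $G_\delta$-set is a non-empty $G_\delta$-set, so $D$ is $G_\delta$-dense. \qed

\medskip
Two ideas in the proof of Theorem \ref{cube} come from \cite[Section 7]{DS}. Each point of $X$ is prescribed on a countable set of coordinates and is governed elsewhere by a parameter. A large compact set is then excluded by producing a limit point whose parameter is not available in $X$.

In \cite{DS} the generators are free in a variety. Here they may be forced to satisfy further relations, and different relations may be forced on sets of coordinates of different sizes. We therefore split $\kappa$ into countably many pieces and use a separate parameter on each piece. We arrange that a relation between points of $X$ can hold only because of their values on one fixed countable set and of coincidences between their parameters (Claim \ref{generic}).

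\section{Two combinatorial lemmas}\label{sec:lemmas}

For an uncountable cardinal $\lambda$, let $Z_\lambda$ be the set of all sequences $z:\omega\to\lambda$. These sequences will be our parameters.

\begin{lemma}\label{algebra}
There are a Boolean algebra $\A_\lambda$ of subsets of $Z_\lambda$ with $|\A_\lambda|\le\lambda$, and a partition of the ordered pairs of distinct points of $Z_\lambda$ into countably many classes, called {\em types}, such that:
\begin{itemize}
\item[(i)] $\{z:z(n)=\gamma\}\in\A_\lambda$ for all $n<\omega$ and $\gamma<\lambda$;
\item[(ii)] every member of $\A_\lambda$ depends on only finitely many coordinates;
\item[(iii)] if $I$ is countably infinite and the pairs $(z_i,z_i')$, $i\in I$, have the same type, then there are an infinite $J\subseteq I$ and $T\in\A_\lambda$ with $z_i\in T$ and $z_i'\notin T$ for all $i\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
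We first find an injection $e=(e_m)_{m<\omega}$ of $\lambda$ into a product $\prod_{m<\omega}B_m$ in which each $B_m$ has at most $\lambda$ countable subsets. If $\lambda\le\cont$, take $B_m=2$. If $\lambda^\omega=\lambda$, take $B_m=\lambda$.

In the remaining case let $\mu$ be the least cardinal with $\mu^\omega\ge\lambda$. Then $\cont<\mu\le\lambda$, and $\nu^\omega<\lambda$ for all $\nu<\mu$. If $\cf(\mu)>\omega$, then every sequence in $\mu$ is bounded, so $\mu^\omega=\lambda$ and hence $\lambda^\omega=\lambda$, which was excluded. Thus $\mu=\sup_m\mu_m$ for some infinite cardinals $\mu_m<\mu$. The map $\alpha\mapsto(\min\{\alpha,\mu_m\})_m$ embeds $\mu$ into $\prod_m(\mu_m+1)$. Consequently $\mu^\omega$, and with it $\lambda$, embeds into a countable product of sets of size less than $\mu$. This product is as required.

Let $\A_\lambda$ be generated by the sets in (i) and the sets $\{z:e_m(z(n))\in U\}$, where $m,n<\omega$ and $U\subseteq B_m$ is countable. Then $|\A_\lambda|\le\lambda$, and (i) and (ii) hold. The type of $(z,z')$ is the lexicographically least $(n,m)$ with $e_m(z(n))\ne e_m(z'(n))$.

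For (iii), let $(n,m)$ be the common type, and put $b_i=e_m(z_i(n))$ and $b_i'=e_m(z_i'(n))$. Shrinking $I$, we may assume that each of these two sequences is constant or injective. Since $b_i\ne b_i'$ for all $i$, we can select inductively an infinite $J\subseteq I$ for which $U=\{b_i:i\in J\}$ misses $\{b_i':i\in J\}$. Take $T=\{z:e_m(z(n))\in U\}$.
\end{proof}

For the second lemma, let $\Lambda$ be a countable set of uncountable cardinals, and let $A_\lambda$ ($\lambda\in\Lambda$) be pairwise disjoint sets with $|A_\lambda|\le\lambda$.

\begin{definition}
A {\em box} is a product $\Pi=\Pi_1\times\dots\times\Pi_m$, where $\lambda_1<\dots<\lambda_m$ belong to $\Lambda$, and $\Pi_i$ is the set of all injective $n_i$-tuples from $A_{\lambda_i}$ for some $n_i\ge1$. We also regard elements of $\Pi$ as tuples of length $n_1+\dots+n_m$. A set $S\subseteq\Pi$ is {\em thick} if, for all sets $N_i\subseteq A_{\lambda_i}$ with $|N_i|<\lambda_i$, some element of $S$ has no entry in $N_1\cup\dots\cup N_m$.
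\end{definition}

\begin{lemma}\label{colouring}
Let $\mathcal S$ be a countable family of thick subsets of boxes. There is a function $\varphi$ on $\bigcup_\lambda A_\lambda$, with $\varphi(A_\lambda)\subseteq\lambda$ for all $\lambda$, that has the following property. If $S\in\mathcal S$ lies in a box as above and $t_i$ is an $n_i$-tuple of ordinals below $\lambda_i$ for each $i\le m$, then some $(a_1,\dots,a_m)\in S$ satisfies $\varphi\circ a_i=t_i$ for all $i$.
\end{lemma}

\begin{proof}
In Steps 1 and 2 we fix $S\in\mathcal S$. Put $\lambda_0=\omega$, $\Pi_{\le0}=\{\emptyset\}$ and $\Pi_{\le i}=\Pi_1\times\dots\times\Pi_i$, so that $|\Pi_{\le i}|\le\lambda_i$. Tuples are called disjoint if their ranges are disjoint.

\smallskip
{\sl Step 1: branching subsets.} If $\lambda_i$ is regular, let $\Theta_i=\{\lambda_i\}$. If $\lambda_i$ is singular, let $\Theta_i$ be a cofinal subset of $\lambda_i$ of order type $\cf(\lambda_i)$ consisting of successor cardinals. In this case we also require its members to exceed $\lambda_{i-1}$ and all those $\cf(\lambda_j)$, $j\le m$, that are below $\lambda_i$. In both cases every $\nu\in\Theta_i$ is regular and satisfies
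\begin{equation}\label{theta}
\nu>\lambda_{i-1},\qquad\text{and}\qquad\nu\ge|\Theta_j|\ \text{ whenever }\cf(\lambda_j)\le\lambda_i.
\end{equation}

For $\bar\nu=(\nu_1,\dots,\nu_m)\in\prod_i\Theta_i$ we define sets $S_i(\bar\nu)\subseteq\Pi_{\le i}$ by downward recursion, starting from $S_m(\bar\nu)=S$. For $a\in\Pi_{\le i-1}$ put
\[
R_i(\bar\nu,a)=\{b\in\Pi_i:(a,b)\in S_i(\bar\nu)\}.
\]
Let $S_{i-1}(\bar\nu)$ be the set of those $a$ for which $R_i(\bar\nu,a)$ contains $\nu_i$ pairwise disjoint tuples. The set $S_i(\bar\nu)$ depends only on $\nu_{i+1},\dots,\nu_m$, and it can only shrink when they increase.

We check that
\begin{equation}\label{root}
\emptyset\in S_0(\bar\nu).
\end{equation}
For each $a\in\Pi_{\le i-1}\setminus S_{i-1}(\bar\nu)$ choose a maximal disjoint subfamily of $R_i(\bar\nu,a)$. It has fewer than $\nu_i$ members. Let $N_i$ be the set of all entries of all tuples chosen in this way for the given $i$. Since $\nu_i$ is regular and exceeds $\lambda_{i-1}$, we have $|N_i|<\nu_i\le\lambda_i$. By thickness, some $(a_1,\dots,a_m)\in S$ has no entry in $\bigcup_iN_i$. If $(a_1,\dots,a_i)\in S_i(\bar\nu)$, then $(a_1,\dots,a_{i-1})\in S_{i-1}(\bar\nu)$, since otherwise $a_i$ would meet $N_i$ by maximality. Downward induction gives \eqref{root}.

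\smallskip
{\sl Step 2: reducing the number of these subsets.} Fix $i$ with $1\le i\le m$, and let $L=\{j>i:\cf(\lambda_j)>\lambda_i\}$. Split $(\nu_j)_{j>i}$ as $(\nu',\nu'')$, where $\nu''$ is the part indexed by $L$. There are at most $\lambda_i$ pairs $(a,\nu')$ with $a\in\Pi_{\le i}$. For each of them choose, if possible, some $\nu''$ with $a\notin S_i(\nu',\nu'')$.

For $j\in L$, the set $\Theta_j$ is a singleton or has regular order type greater than $\lambda_i$. So the chosen tuples have a coordinatewise upper bound $\nu^*\in\prod_{j\in L}\Theta_j$. By monotonicity, $S_i(\nu',\nu'')=S_i(\nu',\nu^*)$ for all $\nu'$ and all $\nu''\ge\nu^*$.

Doing this for every $i$ and replacing the sets $\Theta_j$ by non-empty final segments, we may assume that $S_i(\bar\nu)$ depends only on those $\nu_j$ with $\cf(\lambda_j)\le\lambda_i$. Now \eqref{theta} gives
\begin{equation}\label{few}
\Big|\Big\{S_i(\bar\nu):\bar\nu\in\prod\nolimits_j\Theta_j\Big\}\Big|\le\nu\qquad\text{for every }\nu\in\Theta_i.
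\end{equation}

\smallskip
{\sl Step 3: the definition of $\varphi$.} Fix $\lambda\in\Lambda$. A {\em task of rank $\nu$} is a pair $(R_i(\bar\nu,a),t)$ arising from some $S\in\mathcal S$, where $\lambda_i=\lambda$, $\nu_i=\nu$, $a\in S_{i-1}(\bar\nu)$, and $t$ is an $n_i$-tuple of ordinals below $\nu$. By \eqref{theta} and \eqref{few}, there are at most $\nu$ tasks of rank $\nu$.

Well-order the tasks by increasing rank, arranging those of rank $\nu$ in order type at most $\nu$. Either $\lambda$ is the only rank, or all ranks are successor cardinals. In both cases a task of rank $\nu$ has fewer than $\nu$ predecessors, while its first component contains $\nu$ pairwise disjoint tuples. Hence we can choose recursively, for each task $(R,t)$, a tuple $b\in R$ disjoint from all tuples chosen earlier. Define $\varphi$ on the entries of $b$ by $\varphi\circ b=t$, and let $\varphi$ be $0$ on the rest of $A_\lambda$.

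Finally, let $S$ and $t_1,\dots,t_m$ be as in the lemma. Choose $\bar\nu$ so that the entries of each $t_i$ are below $\nu_i$. Suppose that $a=(a_1,\dots,a_{i-1})\in S_{i-1}(\bar\nu)$, which holds for $i=1$ by \eqref{root}. The task $(R_i(\bar\nu,a),t_i)$ supplies $a_i$ with $(a,a_i)\in S_i(\bar\nu)$ and $\varphi\circ a_i=t_i$. After $m$ steps we reach the required element of $S$.
\end{proof}

\section{Proof of Theorem \ref{cube}}\label{sec:proof}

Put $P=2^\kappa$. For $u=(u_1,\dots,u_k)\in P^k$ and $s\subseteq\kappa$, we write $u\rs s$ for $(u_1\rs s,\dots,u_k\rs s)$. Let $\mathcal E$ be the countable family of closed sets
\[
E_{f,g}=\{(u,v)\in P^{k_f}\times P^{k_g}:f(u)=g(v)\}\qquad(f,g\in\F).
\]

\subsection*{Splitting the coordinates}
Fix a sufficiently large regular cardinal $\theta$ and a countable elementary submodel $M$ of $H(\theta)$ with $\kappa\in M$ and $\mathcal E\subseteq M$. Let $A_0=\kappa\cap M$. For $\xi\in\kappa\setminus M$ put
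\[
\lambda(\xi)=\min\{|B|:B\in M,\ \xi\in B\subseteq\kappa\}.
\]
Let $\Lambda$ be the countable set of values of this function, and let $A_\lambda=\{\xi\in\kappa\setminus M:\lambda(\xi)=\lambda\}$ for $\lambda\in\Lambda$. Then $A_0$ and the sets $A_\lambda$ partition $\kappa$. We have $|A_\lambda|\le\lambda$, because $A_\lambda$ is covered by countably many sets of size $\lambda$.

Every $\lambda\in\Lambda$ has uncountable cofinality. Indeed, a countable member of $M$ is a subset of $M$, so $\lambda>\omega$. Moreover, a set $B\in M$ whose size is uncountable and of countable cofinality is a union of smaller sets that belong to $M$, so it cannot attain the minimum above.

\begin{claim}\label{thick}
If $S\in M$ meets a box $\Pi$, then $S\cap\Pi$ is thick.
\end{claim}

\begin{proof}
Take $(\xi_1,\dots,\xi_n)\in S\cap\Pi$, and put $\rho_r=\lambda(\xi_r)$. Choose $B_r\in M$ with $\xi_r\in B_r\subseteq\kappa$ and $|B_r|=\rho_r$. The set $S'$ of injective tuples in $S\cap\prod_rB_r$ belongs to $M$. It has the following property:
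\begin{itemize}
\item[$(*)$] whenever $N_r'\subseteq B_r$ and $|N_r'|<\rho_r$ for all $r\le n$, some $(\eta_1,\dots,\eta_n)\in S'$ has $\eta_r\notin N_r'$ for all $r$.
\end{itemize}
Otherwise, by elementarity, there would be a counterexample with all $N_r'\in M$. Then $\xi_r\in N_r'$ for some $r$, against the definition of $\lambda(\xi_r)$.

Now let sets $N_\lambda\subseteq A_\lambda$ with $|N_\lambda|<\lambda$ be given for $\lambda\in\{\rho_1,\dots,\rho_n\}$. Apply $(*)$ to
\[
N_r'=B_r\cap\Big(N_{\rho_r}\cup A_0\cup\bigcup\{A_\lambda:\lambda\in\Lambda,\ \lambda<\rho_r\}\Big).
\]
This set has size less than $\rho_r$, because $\cf(\rho_r)>\omega$. The resulting $\eta_r$ lies in $B_r\setminus M$, so $\lambda(\eta_r)\le\rho_r$. Since $\eta_r\notin N_r'$, we get $\eta_r\in A_{\rho_r}\setminus N_{\rho_r}$. Thus $(\eta_1,\dots,\eta_n)$ belongs to $S\cap\Pi$ and avoids the given sets.
\end{proof}

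Apply Lemma \ref{colouring} to the countable family of all non-empty sets $S\cap\Pi$, where $S\in M$ and $\Pi$ is a box. On each $A_\lambda$, compose the resulting function with a surjection $\lambda\to\A_\lambda\times\omega_1$, where $\A_\lambda$ comes from Lemma \ref{algebra}. This assigns to every $\xi\in A_\lambda$ a pair $(T_\xi,\delta_\xi)\in\A_\lambda\times\omega_1$.

\begin{claim}\label{move}
Let $(\xi_1,\dots,\xi_n)\in S\in M$ be an injective tuple from $\kappa\setminus M$. Let $U_r\in\A_{\lambda(\xi_r)}$ for $r\le n$, and let $N\subseteq\kappa$ be countable. Then some $(\eta_1,\dots,\eta_n)\in S$ satisfies $\eta_r\in A_{\lambda(\xi_r)}\setminus N$ and $T_{\eta_r}=U_r$ for all $r$.
\end{claim}

\begin{proof}
After a permutation of coordinates, which keeps $S$ in $M$, the given tuple lies in a box. Choose $\delta<\omega_1$ different from $\delta_\xi$ for all $\xi\in N\setminus M$. By Lemma \ref{colouring}, some tuple of $S$ in the same box receives the pairs $(U_1,\delta),\dots,(U_n,\delta)$.
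\end{proof}

\subsection*{The set $X$}
For each $\lambda\in\Lambda$ fix a surjection $\gamma\mapsto(\zeta_\gamma,\varepsilon_\gamma)$ of $\lambda$ onto $A_\lambda\times2$. Define $h_\lambda:Z_\lambda\to2^{A_\lambda}$ by
\[
h_\lambda(z)(\xi)=
\begin{cases}
\varepsilon_{z(n)}&\text{if $n$ is the least integer with }\zeta_{z(n)}=\xi,\\
1&\text{if there is no such $n$ and }z\in T_\xi,\\
0&\text{if there is no such $n$ and }z\notin T_\xi.
\end{cases}
\]
Let
\[
X=\{x\in P:x\rs A_\lambda\in h_\lambda(Z_\lambda)\text{ for all }\lambda\in\Lambda\}.
\]
Every function from a countable subset of $A_\lambda$ to $2$ is extended by some $h_\lambda(z)$. Hence $X$ projects onto every countable subproduct of $P$, and so $X$ is $G_\delta$-dense.

\begin{claim}\label{network}
If $W\subseteq\lambda$ is countable, then $h_\lambda(W^\omega)$ has a countable network.
\end{claim}

\begin{proof}
Put $J=\{\zeta_\gamma:\gamma\in W\}$, and topologize $W^\omega$ as a power of a discrete space. By Lemma \ref{algebra}(ii), the map $z\mapsto h_\lambda(z)\rs(A_\lambda\setminus J)$ is continuous on $W^\omega$. So $h_\lambda(W^\omega)$ lies in the product of $2^J$ and a continuous image of $W^\omega$.
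\end{proof}

\subsection*{Labels}
Let $Q_\lambda$ be the Stone space of $\A_\lambda$. By Lemma \ref{algebra}(i), we may regard $Z_\lambda$ as a subset of $Q_\lambda$, identifying $z$ with the ultrafilter $\{T\in\A_\lambda:z\in T\}$. Call $q=(q_\lambda)\in\prod_{\lambda\in\Lambda}Q_\lambda$ a {\em label} of $y\in P$ if, for every $\lambda\in\Lambda$,
\begin{equation}\label{label}
y(\xi)=1\iff T_\xi\in q_\lambda\qquad\text{for all but countably many }\xi\in A_\lambda.
\end{equation}
For each $x\in X$ fix $(z_\lambda)\in\prod_\lambda Z_\lambda$ with $x\rs A_\lambda=h_\lambda(z_\lambda)$ for all $\lambda$. This is a label of $x$, which we call {\em standard}.

Suppose that $q^i$ is a label of $y^i$ for each $i$ in a countable set $I$, and that $p$ is an ultrafilter on $I$. Then $p\text{-}\lim q^i$ is a label of $p\text{-}\lim y^i$, because the union of all the exceptional sets in \eqref{label} is countable.

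A label of a tuple $y=(y_1,\dots,y_k)\in P^k$ is a tuple $q=(q_1,\dots,q_k)$, where $q_j=(q_{j,\lambda})_\lambda$ is a label of $y_j$. For such $y$ and $q$, let $K(y,q)$ be the set of all $u\in P^k$ such that
\[
u\rs A_0=y\rs A_0,\qquad\text{and}\qquad u_j\rs A_\lambda=u_l\rs A_\lambda\ \text{ whenever }q_{j,\lambda}=q_{l,\lambda}.
\]

\begin{claim}\label{generic}
If $y\in E\in\mathcal E$ and $q$ is a label of $y$, then $K(y,q)\subseteq E$.
\end{claim}

\begin{proof}
Let $E\subseteq P^k$, and suppose that $u\in K(y,q)\setminus E$. Since $E$ is closed, there is a finite $s\subseteq\kappa$ such that no $v\in E$ agrees with $u$ on $s$. Let $s_0=s\cap M$, and enumerate $s\setminus M$ without repetitions as $\xi_1,\dots,\xi_n$. We have $n\ge1$, because $y\rs s_0=u\rs s_0$.

Let $S$ be the set of injective tuples $(\eta_1,\dots,\eta_n)$ from $\kappa\setminus s_0$ for which no $v\in E$ satisfies
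\begin{equation}\label{pattern}
v\rs s_0=u\rs s_0\qquad\text{and}\qquad v_j(\eta_r)=u_j(\xi_r)\ \text{ for all }j\le k,\ r\le n.
\end{equation}
The set $S$ is defined from $\kappa$, $E$, $u\rs s_0$ and a finite matrix of zeros and ones. All of these belong to $M$, so $S\in M$. Clearly $(\xi_1,\dots,\xi_n)\in S$.

Fix $r$ and write $\lambda=\lambda(\xi_r)$. Since $u\in K(y,q)$, the value $u_j(\xi_r)$ depends only on the point $q_{j,\lambda}$ of the Stone space $Q_\lambda$. Hence there is $U_r\in\A_\lambda$ such that, for all $j\le k$, we have $U_r\in q_{j,\lambda}$ exactly when $u_j(\xi_r)=1$.

Let $N$ be the countable set of all exceptions to \eqref{label} for $y_1,\dots,y_k$. Take $(\eta_1,\dots,\eta_n)\in S$ as in Claim \ref{move}. Then $y_j(\eta_r)=u_j(\xi_r)$ for all $j$ and $r$. Thus $v=y$ satisfies \eqref{pattern}, contrary to $y\in E$.
\end{proof}

\subsection*{Countably compact subspaces of $\F(X)$}
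Let $C\subseteq\F(X)$ be countably compact. For each $c\in C$ fix a representation $c=f(x)$ with $f\in\F$ and $x\in X^{k_f}$. Let $z$ be the standard label of $x$, and put $K_c=K(x,z)$. Note that $x\in K_c$.

A {\em block} of $c$ is a pair $(\lambda,b)$ with $\lambda\in\Lambda$ and $b\in\{z_{j,\lambda}:j\le k_f\}$. A point $u\in K_c$ is specified by choosing freely, for each block $(\lambda,b)$, the common value of the restrictions $u_j\rs A_\lambda$ with $z_{j,\lambda}=b$. So $K_c$ is homeomorphic to a product with one factor $2^{A_\lambda}$ for each of the countably many blocks $(\lambda,b)$.

Call a block {\em essential} if $f(u)\ne f(u')$ for some $u,u'\in K_c$ that differ only in this block. For $\lambda\in\Lambda$ put
\[
W_\lambda=\{b(n):n<\omega\text{ and }(\lambda,b)\text{ is an essential block of some }c\in C\}.
\]

\begin{claim}\label{countable}
Every $W_\lambda$ is countable.
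\end{claim}

\begin{proof}
Suppose that $W_\mu$ is uncountable for some $\mu\in\Lambda$. Then there are $n<\omega$, points $c^\alpha\in C$ and essential blocks $(\mu,b^\alpha)$ of $c^\alpha$, for $\alpha<\omega_1$, such that the ordinals $b^\alpha(n)$ are pairwise distinct.

Let $c^\alpha=f^\alpha(x^\alpha)$ be the fixed representation, and let $z^\alpha$ be the standard label of $x^\alpha$. Let $u^\alpha,u'^\alpha\in K_{c^\alpha}$ witness that $(\mu,b^\alpha)$ is essential. Since $Y$ is Hausdorff and $f^\alpha$ is continuous, there is a finite $s^\alpha\subseteq\kappa$ such that
\begin{equation}\label{witness}
f^\alpha(v)\ne f^\alpha(v')\quad\text{whenever}\quad v\rs s^\alpha=u^\alpha\rs s^\alpha\ \text{ and }\ v'\rs s^\alpha=u'^\alpha\rs s^\alpha.
\end{equation}
Each of the following data has only countably many possible values. So there is a countably infinite $I\subseteq\omega_1$ on which all of them are constant:
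\begin{itemize}
\item the map $f=f^\alpha$, and the least index $i\le k_f$ with $z^\alpha_{i,\mu}=b^\alpha$;
\item the finite set $s_0=s^\alpha\cap A_0$, and the restriction $x^\alpha\rs s_0$;
\item the finite set $\Gamma=\{\mu\}\cup\{\lambda\in\Lambda:s^\alpha\cap A_\lambda\ne\emptyset\}$;
\item for each $\lambda\in\Gamma$, the equivalence relation $j\sim_\lambda l$ given by $z^\alpha_{j,\lambda}=z^\alpha_{l,\lambda}$, and the types of the pairs $(z^\alpha_{j,\lambda},z^\alpha_{l,\lambda})$ with $j\not\sim_\lambda l$.
\end{itemize}
Apply Lemma \ref{algebra}(iii) finitely many times to shrink $I$. We may then assume that, whenever $\lambda\in\Gamma$ and $j\not\sim_\lambda l$, a single member of $\A_\lambda$ contains $z^\alpha_{j,\lambda}$ and omits $z^\alpha_{l,\lambda}$ for all $\alpha\in I$.

As $C$ is countably compact, there is a free ultrafilter $p$ on $I$ such that $c=p\text{-}\lim c^\alpha$ exists in $C$. Let $y=p\text{-}\lim x^\alpha$ and $q=p\text{-}\lim z^\alpha$. Then $f(y)=c$, and $q$ is a label of $y$. By the choice of $I$,
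\begin{equation}\label{same}
q_{j,\lambda}=q_{l,\lambda}\iff j\sim_\lambda l\qquad(\lambda\in\Gamma).
\end{equation}
Each set $\{b\in Z_\mu:b(n)=\gamma\}$ contains at most one $b^\alpha$, so none of these sets belongs to the ultrafilter $q_{i,\mu}$. Therefore
\begin{equation}\label{new}
q_{i,\mu}\notin Z_\mu.
\end{equation}

Fix one $\alpha\in I$. Let $v\in P^{k_f}$ agree with $y$ on $A_0$, agree with $u^\alpha$ on $A_\lambda$ for $\lambda\in\Gamma$, and vanish elsewhere. Define $v'$ from $u'^\alpha$ in the same way. By \eqref{same}, both $v$ and $v'$ lie in $K(y,q)$, and
\begin{equation}\label{differ}
v_j\rs A_\lambda=v_j'\rs A_\lambda\quad\text{unless}\quad\lambda=\mu\text{ and }q_{j,\mu}=q_{i,\mu}.
\end{equation}
On $s_0$ the tuples $y$, $x^\alpha$, $u^\alpha$ and $u'^\alpha$ coincide. Hence \eqref{witness} gives $f(v)\ne f(v')$.

On the other hand, $c\in\F(X)$, so $c=g(\tilde x)$ for some $g\in\F$ and $\tilde x\in X^{k_g}$. Let $\tilde z$ be the standard label of $\tilde x$. Define $\tilde v\in P^{k_g}$ by $\tilde v\rs A_0=\tilde x\rs A_0$ and
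\[
\tilde v_l\rs A_\lambda=
\begin{cases}
v_j\rs A_\lambda&\text{if }\tilde z_{l,\lambda}=q_{j,\lambda}\text{ for some }j,\\
0&\text{otherwise.}
\end{cases}
\]
This is well defined because $v\in K(y,q)$, and we have $(v,\tilde v)\in K((y,\tilde x),(q,\tilde z))$. By \eqref{new}, no $\tilde z_{l,\mu}$ equals $q_{i,\mu}$. So \eqref{differ} shows that $(v',\tilde v)$ belongs to this set too. Since $(y,\tilde x)\in E_{f,g}$, Claim \ref{generic} yields $f(v)=g(\tilde v)=f(v')$. This is a contradiction.
\end{proof}

By Claims \ref{network} and \ref{countable}, the subspace
\[
R=2^{A_0}\times\prod_{\lambda\in\Lambda}\big(h_\lambda(W_\lambda^{\,\omega})\cup\{0\}\big)
\]
of $P$ has a countable network. Hence so does $\F(R)=\bigcup_ff(R^{k_f})$.

Let $c=f(x)$ be the fixed representation of a point of $C$. Obtain $x'\in K_c$ from $x$ by setting all inessential blocks equal to $0$. Changing finitely many inessential blocks does not change the value of $f$, so $f(x')=c$ by continuity. The value of $x'$ in an essential block $(\lambda,b)$ is $h_\lambda(b)$, and $b\in W_\lambda^{\,\omega}$. Thus $x'\in R^{k_f}$.

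We have shown that $C\subseteq\F(R)$. So $C$ is a countably compact space with a countable network, and is therefore metrizable. \qed

\section{Proofs of Theorem \ref{bounded} and Corollaries \ref{criterion} and \ref{independence}}\label{sec:rest}

\noindent{\bf Proof of Corollary \ref{criterion}:}
(i)$\to$(ii) Let $H$ be a continuous homomorphic image of a dense subgroup of $G$. The completion of $H$ is a continuous image of $G$, so it is compact and metrizable. Hence $H$ is finite or contains a non-trivial convergent sequence. In either case $H$ is $w$-compact.

(ii)$\to$(iii) is clear.

(iii)$\to$(i) The subgroup $D$ from Theorem \ref{main} is $w$-compact, so $w(G)=w(D)\le\omega$.

(i)$\to$(iv) The only $G_\delta$-dense subgroup of a metrizable $G$ is $G$ itself, and compact groups have discrete unitary duals.

(iv)$\to$(i) Suppose that $G$ is not metrizable, and take $D$ from Theorem \ref{main}. Let $C\subseteq D$ be compact and let $\varepsilon>0$. It suffices to find a non-trivial irreducible representation of $D$ with a unit vector that is moved by less than $\varepsilon$ by every element of $C$. Indeed, the trivial representation is then not isolated in the unitary dual of $D$.

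By the Peter--Weyl theorem, for some $n$ the group $G$ has uncountably many pairwise inequivalent irreducible representations $G\to U(n)$. Since $C$ is metrizable, the continuous maps $C\to U(n)$ form a separable space in the uniform metric. So two of these representations, $\rho$ and $\rho'$, satisfy $\|\rho(x)-\rho'(x)\|<\varepsilon/n$ for all $x\in C$. Here we use the Hilbert--Schmidt norm.

The formula $\sigma(x)B=\rho(x)B\rho'(x)^{-1}$ defines a unitary representation of $G$ on the $n\times n$ matrices. By Schur's lemma it has no non-zero invariant vector. Every $x\in C$ moves the identity matrix by less than $\varepsilon/n$. Decompose $\sigma$ into at most $n^2$ orthogonal irreducible summands. In one of them the component of the identity matrix has norm at least $1/n$. After normalization, this component is moved by less than $\varepsilon$ by every $x\in C$. The summand remains irreducible and non-trivial on the dense subgroup $D$. \qed

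\medskip
We shall need the following known fact; see \cite[Theorem 4.15 and Discussion 4.14]{CRT} or \cite[Fact 8.1]{DS}.

\begin{fact}\label{quotient}
If $\tau$ is an uncountable regular cardinal, then every compact abelian group of weight at least $\tau$ admits a continuous homomorphism onto $L^\tau$, where $L=\T$ or $L=\Z(p)$ for some prime $p$.
\end{fact}

\noindent{\bf Proof of Theorem \ref{bounded}:}
(i)$\to$(ii) Let $D$ be a dense $\kappa$-bounded subgroup of $G$. Write $\widehat G$ as the union of a continuous non-decreasing chain $\{Y_\alpha:\alpha<\kappa^+\}$ of subgroups of size at most $\kappa$, with $Y_0=\{0\}$. Let $N_\alpha\subseteq G$ be the annihilator of $Y_\alpha$.

Since $w(G/N_\alpha)\le\kappa$, some subset of $D$ of size at most $\kappa$ has dense image in $G/N_\alpha$. Its closure in $D$ is compact, so $D+N_\alpha=G$.

Let $V$ be the image of $(-1/4,1/4)$ in $\T$. It contains no non-trivial subgroup. Given a non-zero $\chi\in\widehat G$, find $\alpha$ with $\chi\in Y_{\alpha+1}\setminus Y_\alpha$. Then $\chi(N_\alpha)\ne\{0\}$, so $\chi(g)\notin V$ for some $g\in N_\alpha$. Choose $x_\chi\in D\cap(g+N_{\alpha+1})$. Then $x_\chi\in N_\alpha$ and $\chi(x_\chi)\notin V$.

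Let $C$ be the closure in $G$ of the set of all $x_\chi$. We show that $C\subseteq D$. If $0\ne x\in C$, then $x\notin N_\alpha$ for some $\alpha$. All $x_\chi$ with $\chi\notin Y_\alpha$ lie in the closed set $N_\alpha$. So $x$ is in the closure of $\{x_\chi:0\ne\chi\in Y_\alpha\}$, and this closure lies in $D$ by $\kappa$-boundedness.

Thus $C$ is a compact subset of $D$, and only the zero character maps $C$ into $V$. Hence $\widehat D$ is discrete, and $D$ determines $G$.

(ii)$\to$(iii) is Fact \ref{necessary}.

(iii)$\to$(i) Suppose that $w(G)\ge\kappa^{++}$. By Fact \ref{quotient}, there is a continuous homomorphism $\pi$ of $G$ onto $H=L^{\kappa^+}\times L^{\kappa^{++}}$, where $L$ is $\T$ or some $\Z(p)$. Fix sets $F_\beta\subseteq\kappa^+$ ($\beta<\kappa^{++}$) of size $\kappa^+$ whose pairwise intersections have size at most $\kappa$. Such an almost disjoint family exists in ZFC \cite[Chapter II, \S1]{K}.

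Consider the pairs $(B,\gamma)$ such that $B\subseteq\kappa^{++}$, $|B|\le\kappa$, $\gamma<\kappa^+$, and the sets $F_\beta\setminus\gamma$ ($\beta\in B$) are pairwise disjoint. For each such pair let $D(B,\gamma)$ consist of all $(y,t)\in H$ such that:
\begin{itemize}
\item $t$ vanishes outside $B$;
\item $y$ has the constant value $t(\beta)$ on $F_\beta\setminus\gamma$, for each $\beta\in B$;
\item $y$ vanishes at all other $\xi\ge\gamma$.
\end{itemize}
These are compact subgroups of $H$, and they increase with $B$ and $\gamma$. By the regularity of $\kappa^+$, any $\kappa$ of them are contained in a single one. So their union $D$ is a $\kappa$-bounded subgroup of $H$. It is dense, because $y\rs\gamma$ and $t\rs B$ can be prescribed arbitrarily.

If $(0,t)\in D$, then $t=0$. Therefore the projection onto $L^{\kappa^+}$ embeds every compact subset of $D$ into a space of weight $\kappa^+$. As $w(D)=\kappa^{++}$, the group $D$ is not $w$-compact. Since $\pi$ is open and perfect, $\pi^{-1}(D)$ is a dense $\kappa$-bounded subgroup of $G$. It maps onto $D$, so (iii) fails. \qed

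\medskip
\noindent{\bf Proof of Corollary \ref{independence}:}
Item (i) follows from Theorem \ref{bounded}, because $\omega$-bounded groups are countably compact.

For (ii), let $D$ be a dense countably compact subgroup of $G$. We show by a standard argument that $D$ is $\omega$-bounded. Let $B\subseteq D$ be countable, and let $x\in G\setminus B$ be in the closure of $B$. The traces on $B$ of a local base at $x$ of size at most $\omega_1$ have infinite finite intersections. Since $\mathfrak p>\omega_1$, some infinite subset of $B$ is almost contained in all these traces, and so converges to $x$. Countable compactness gives $x\in D$. Thus $D$ is $\omega$-bounded, and Theorem \ref{bounded} applies. \qed

\section{Examples}\label{sec:examples}

The subgroups in Remark \ref{earlier}(i) and (ii) have only countable compact subsets. Nothing of this kind is possible for general compact groups, even abelian ones.

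\begin{example}\label{sharp}
{\em For every infinite cardinal $\kappa$ there is a compact abelian group of weight $\kappa$ in which each $G_\delta$-dense subgroup contains a copy of every compact metrizable space.} Take $G=\T^\omega\times\Z(2)^\kappa$. A $G_\delta$-dense subgroup $D$ projects onto $\T^\omega$, so $D\supseteq2D=\T^\omega\times\{0\}$. Thus the class of compact metrizable spaces in Theorem \ref{main} cannot be replaced by a smaller one.
\end{example}

\begin{example}
{\em Theorem \ref{main} fails for locally compact groups.} Let $N=\Z(2)^{\omega_1}$, and let $\Gamma$ be the discrete group of all topological automorphisms of $N$. The non-zero points of $N$ correspond to the hyperplanes of the vector space $\widehat N$, so $\Gamma$ acts transitively on them. Let $D$ be a dense subgroup of $G=N\rtimes\Gamma$. Since $N$ is open, $D\cap N\ne\{0\}$ and $DN=G$. Since $N$ is abelian, $D\cap N$ is $\Gamma$-invariant. Hence $D$ contains the non-metrizable compact group $N$.
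\end{example}

\section{Concluding remarks and questions}\label{sec:final}

\begin{remark}
The family $\F$ in the proof of Theorem \ref{main} may be enlarged by countably many maps. For instance, $D$ can be chosen invariant under a given countable set of continuous endomorphisms. In the same way, every compact ring has a $G_\delta$-dense subring whose countably compact subspaces are metrizable.
\end{remark}

\begin{remark}
Let $L$ be $\T$ or $\Z(p)$. It is asked in \cite[Question 10.9]{DS} whether ZFC yields a dense countably compact subgroup of $L^{\omega_1}$ with only countable compact subsets. It does not. Under $\mathfrak p>\omega_1$, every dense countably compact subgroup of $L^{\omega_1}$ contains a compact set of weight $\omega_1$, by Corollary \ref{independence}(ii) and Fact \ref{necessary}.
\end{remark}

Theorem \ref{DS:theorem}(b) and Corollary \ref{independence} do not cover the models in which $\mathfrak p=\omega_1<\cont$.

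\begin{question}
Does $\mathfrak p=\omega_1$ imply that every non-metrizable compact abelian group has a dense countably compact subgroup that does not determine it?
\end{question}

Example \ref{sharp} suggests our last question.

\begin{question}
Which compact groups have a $G_\delta$-dense subgroup whose compact subsets are all countable?
\end{question}

\end{document}
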